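\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of time decay for Schr\"odinger equations with rough and time-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Rodnianski and Schlag on the equation
\[
i\partial_t\psi=-\Delta\psi+V(t,x)\psi,\qquad \psi(s)=f
\]
in three dimensions. Suppose that the real potential $V$ is small in $L^\infty_tL^{3/2}_x$ and that
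\[
V(t,x)=\int_\R e^{it\tau}\,\mu_x(d\tau),\qquad
\sup_{y\in\R^3}\int_{\R^3}\frac{\|\mu_x\|}{|x-y|}\,dx<4\pi .
\]
Then there is a unique solution in $L^2_tL^6_x$, its $L^2$ norm is conserved, and
$\|\psi(t)\|_\infty\le C|t-s|^{-3/2}\|f\|_1$.
A Laplace transform in time reduces all terms of the Duhamel series to one oscillatory integral. With the energy as the variable of integration, this integral has no degenerate critical points, and it is estimated by a shift of contour and van der Corput's lemma.
\end{abstract}

\section{Introduction}

The kernel of $e^{it\Delta}$ in $\R^3$ has modulus $(4\pi|t|)^{-3/2}$, so that
\[
\|e^{it\Delta}f\|_\infty\le (4\pi|t|)^{-\frac32}\|f\|_1 .
\]
The same decay on the continuous spectral subspace of $-\Delta+V$ was obtained by Journ\'e, Soffer, and Sogge~\cite{JSS} and by Yajima~\cite{Y}, for rapidly decaying time independent potentials with no eigenvalue or resonance at zero. Rodnianski and Schlag~\cite{RS} treated small potentials in scaling invariant classes defined by the global Kato and Rollnik norms. Beceanu and Goldberg~\cite{BG} later removed the smallness under a spectral assumption.

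Less is known for potentials that depend on time and do not decay in time. In the periodic case, Galtbayar, Jensen, and Yajima~\cite{GJY} proved decay in weighted $L^2$ spaces, and Goldberg~\cite{G} proved Strichartz estimates. Soffer and Wu~\cite{SW} obtained $L^1\to L^\infty$ bounds at high frequencies for potentials with some regularity in $x$. Our subject is the main theorem of~\cite{RS}, which covers all frequencies and requires no such regularity.

Let $V$ be a real measurable function on $\R\times\R^3$. Assume that for a.e.\ $x$ there is a finite complex measure $\mu_x$ on $\R$ with
\begin{equation}\label{eq:V}
V(t,x)=\int_\R e^{it\tau}\,\mu_x(d\tau)\qquad\text{for a.e. }t .
\end{equation}
Thus $\mu_x$ is the Fourier transform of $V$ in time. Let $v(x)=\|\mu_x\|$ be its total variation, so that $|V(t,x)|\le v(x)$, and set
\begin{equation}\label{eq:kappa}
\kappa=\sup_{y\in\R^3}\int_{\R^3}\frac{v(x)}{4\pi|x-y|}\,dx .
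\end{equation}
Testing \eqref{eq:V} against Schwartz functions shows that $\mu_x$, and hence $v(x)$, depends measurably on $x$. As in~\cite{RS}, a solution of $i\partial_t\psi=-\Delta\psi+V\psi$ with $\psi(s)=f$ means a solution of
\begin{equation}\label{eq:duhamel}
\psi(t)=e^{i(t-s)\Delta}f-i\int_s^t e^{i(t-t')\Delta}V(t')\psi(t')\,dt',
\end{equation}
where the integral is taken weakly in $L^2$.

\begin{theorem}[Rodnianski and Schlag]\label{thm:main}
There are absolute constants $c_0,C>0$ with the following property. Let $V$ be as above, with
\begin{equation}\label{eq:hyp}
\sup_t\|V(t,\cdot)\|_{L^{3/2}(\R^3)}<c_0\qquad\text{and}\qquad\kappa<1 .
\end{equation}
Then for every $s\in\R$ and $f\in L^2(\R^3)$, equation \eqref{eq:duhamel} has a unique solution $\psi(t)=U(t,s)f$ in $L^2_tL^6_x$. This solution is continuous in $t$ with values in $L^2$, and it satisfies $\|\psi(t)\|_2=\|f\|_2$ and $\|\psi\|_{L^2_tL^6_x}\le C\|f\|_2$. Moreover,
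\begin{equation}\label{eq:disp}
\|U(t,s)f\|_\infty\le \frac{C}{(1-\kappa)^3}\,|t-s|^{-\frac32}\,\|f\|_1
\end{equation}
for all $t\ne s$ and $f\in L^1\cap L^2$. By density, $U(t,s)$ extends to $L^1$ with the same bound.
\end{theorem}

\noindent This contains Theorem~1.2 of~\cite{RS}, as well as its sharper form, Theorem~8.1, whose threshold $4\pi$ is our condition $\kappa<1$. It applies, for instance, to $V=\sum_k c_k\cos(\omega_kt)V_0(x)$ with $\sum|c_k|\le1$ and arbitrary real $\omega_k$, provided $V_0$ is small in $L^{3/2}$ and $\sup_y\int|V_0(x)|\,|x-y|^{-1}dx<4\pi$.

The only earlier proof known to us is that of~\cite{RS}. Our description of it, and the numbering, follow the 2001 arXiv version. There the $m$th term of the Duhamel series is computed by inserting the spectral resolution of $-\Delta$ between consecutive potentials. Identities for products of resolvents, the substitution $\la\to\la^2$, and an integration by parts lead to three kinds of oscillatory integrals. Some have singular weights, and their phases can have degenerate critical points. Sections~6 and~7 of~\cite{RS} are devoted to estimating them.

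We take the Laplace transform in time instead, and we keep the energy $\la$ as the variable of integration. The $m$th term is then a superposition of integrals of one kind,
\begin{equation}\label{eq:Kformal}
K(t)=\frac1{2\pi}\int_\R \exp\Bigl(i\sum_{j=0}^m r_j\sqrt{\la+\si_j}-it\la\Bigr)\,d\la ,
\end{equation}
and all we need is the bound $|K(t)|\le C(m+2)Rt^{-3/2}$, where $R=\sum r_j$. Between consecutive branch points, the real part $\phi$ of the sum in the exponent is concave, and H\"older's inequality gives
\[
|\phi''|\ge 2(\phi')^3/R^2 .
\]
Van der Corput's lemma therefore settles the case $R>\sqrt t$, with no need to locate the critical points. If $R\le\sqrt t$, we move the contour to $\im\la=1/t$ and integrate by parts.

The outer frame of the argument comes from~\cite{RS}: the construction of the solution from the endpoint Strichartz estimate, the Duhamel expansion, and the summation by means of the Kato norm. These steps are proved again below. Sums of square roots as in \eqref{eq:Kformal} also appear there. Transforming in time, so that the potential shifts the energy of the free resolvent, is a standard device that goes back at least to Howland~\cite{H}; see also~\cite{GJY,G}. D'Ancona and Selberg~\cite{DS} applied van der Corput's lemma to related phases in a one-dimensional problem with two thresholds. What we add is the direct reduction to \eqref{eq:Kformal} and the estimate of that integral, which replace Section~5.1 and Sections~6 and~7 of~\cite{RS}. We quote two results without proof, namely the Keel--Tao estimate for the free equation and van der Corput's lemma.

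Section~\ref{sec:red} constructs the solution and expresses its Duhamel terms through $K$. Section~\ref{sec:osc} estimates $K$, and Section~\ref{sec:sum} sums the series. The letter $C$ always denotes an absolute constant.

\section{Weak solutions and reduction to an oscillatory integral}\label{sec:red}

The hypotheses are invariant under translations of time and under the symmetry $\psi(t)\mapsto\overline{\psi(-t)}$, $V(t)\mapsto V(-t)$. We therefore take $s=0$ and $t\ge0$ throughout. Put
\[
\psi_0(t)=e^{it\Delta}f,\qquad (DG)(t)=-i\int_0^te^{i(t-t')\Delta}G(t')\,dt',
\]
and let $X=C_b([0,\infty);L^2)\cap L^2((0,\infty);L^6)$, with the sum of the two norms. The endpoint Strichartz estimates of Keel and Tao~\cite{KT} state that, for an absolute constant $C_1$,
\begin{equation}\label{eq:KT}
\|\psi_0\|_X\le C_1\|f\|_2,\qquad \|DG\|_X\le C_1\|G\|_{L^2_tL^{6/5}_x}.
\end{equation}
We fix $c_0=1/(2C_1)$. Equation \eqref{eq:duhamel} now reads $\psi=\psi_0+D(V\psi)$.

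\begin{lemma}\label{lem:exist}
Assume \eqref{eq:hyp}. Then \eqref{eq:duhamel} has a unique solution in $L^2_tL^6_x$, namely
\begin{equation}\label{eq:series}
\psi=\sum_{m=0}^\infty\psi_m,\qquad \psi_m=D(V\psi_{m-1})\quad(m\ge1).
\end{equation}
The series converges in $X$, with $\|\psi\|_X\le2C_1\|f\|_2$, and $\|\psi(t)\|_2=\|f\|_2$ for all $t$. The solutions $\psi^{(n)}$ for the bounded potentials $V_n=\ind_{\{v\le n\}}V$ converge to $\psi$ in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:KT} and H\"older's inequality, $\|D(Vu)\|_X\le\frac12\|u\|_{L^2_tL^6_x}$, and the same holds for $V_n$. This gives existence, uniqueness, and the convergence of \eqref{eq:series} with the stated bound. Next,
\[
\psi-\psi^{(n)}=D\bigl(V_n(\psi-\psi^{(n)})\bigr)+D\bigl((V-V_n)\psi\bigr),
\]
so that
\[
\|\psi-\psi^{(n)}\|_X\le 2C_1\|\ind_{\{v>n\}}V\psi\|_{L^2_tL^{6/5}_x}\to0
\]
by dominated convergence. Since $V_n$ is bounded, $w(t)=e^{-it\Delta}\psi^{(n)}(t)$ is Lipschitz in $L^2$, with $w'=-ie^{-it\Delta}V_n\psi^{(n)}$ a.e. Hence
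$\frac{d}{dt}\|w\|_2^2=2\im\int V_n|\psi^{(n)}|^2\,dx=0$.
Thus $\|\psi^{(n)}(t)\|_2=\|f\|_2$, and we let $n\to\infty$.
\end{proof}

It remains to prove \eqref{eq:disp}. Passing from $V$ to $V_n$ does not increase $\kappa$, and a bound on the $L^\infty$ norm is preserved under limits in $L^2$. By Lemma~\ref{lem:exist} we may therefore assume from now on that {\em $V$ is bounded and that $f$ is bounded with compact support.}

Let $\C_+$ be the open upper half-plane, and let $\sqrt z$ be the square root on $\overline{\C_+}$ with values in the closed first quadrant. Given $r_0,\dots,r_m>0$ and $\si_0,\dots,\si_m\in\R$, set
\begin{equation}\label{eq:F}
F(z)=\sum_{j=0}^m r_j\sqrt{z+\si_j},\qquad R=\sum_{j=0}^m r_j .
\end{equation}
The function $e^{iF}$ is holomorphic in $\C_+$, continuous on $\overline{\C_+}$, and bounded there by $1$. We interpret \eqref{eq:Kformal} as the distribution
\begin{equation}\label{eq:K}
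\langle K,\chi\rangle=\frac1{2\pi}\int_{\im z=\eta}e^{iF(z)}\,\hat\chi(z)\,dz,\qquad
\hat\chi(z)=\int_\R e^{-izt}\chi(t)\,dt,
\end{equation}
where $\chi\in C_0^\infty(\R)$ and $\eta\ge0$. Since $\hat\chi$ is entire and decays rapidly in horizontal strips, Cauchy's theorem shows that \eqref{eq:K} does not depend on $\eta$.

In the application the parameters are
\begin{equation}\label{eq:param}
r_j=|x_j-x_{j+1}|,\qquad \si_0=0,\qquad \si_j=\tau_1+\dots+\tau_j,
\end{equation}
with $x_0,\dots,x_{m+1}\in\R^3$ and $\tau_1,\dots,\tau_m\in\R$. For fixed $x_0$ we integrate over the other variables with respect to the measure
\begin{equation}\label{eq:nu}
d\nu_{m,x_0}=\frac{f(x_{m+1})}{\prod_{j=0}^m4\pi r_j}\;
\mu_{x_1}(d\tau_1)\cdots\mu_{x_m}(d\tau_m)\;dx_1\cdots dx_{m+1}.
\end{equation}
This measure is finite. Indeed, integrating first in the $\tau_j$ and then in $x_{m+1},x_m,\dots,x_1$ bounds its total variation by $\kappa^m\sup_y\int|f(x)|\,(4\pi|x-y|)^{-1}dx$.

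\begin{prop}\label{prop:rep}
Let $m\ge0$. For a.e.\ $x_0\in\R^3$ and all $\chi\in C_0^\infty(0,\infty)$,
\begin{equation}\label{eq:rep}
\int_0^\infty\psi_m(t,x_0)\chi(t)\,dt=-i(-1)^m\int\langle K,\chi\rangle\,d\nu_{m,x_0},
\end{equation}
where $K$ has the parameters \eqref{eq:param}.
\end{prop}

\begin{proof}
Suppose that $\int_0^\infty e^{-\eta t}\|u(t)\|_2\,dt<\infty$ for all $\eta>0$, as is the case for $\psi_m$ and $V\psi_m$. By Minkowski's inequality, for a.e.\ $x$ the Laplace transform
\[
\tilde u(z,x)=\int_0^\infty e^{izt}u(t,x)\,dt
\]
converges absolutely for all $z\in\C_+$ and is continuous in $z$. The transform of $e^{it\Delta}$ is $-i(-\Delta-z)^{-1}$, and $D$ is a convolution in time. Hence
\begin{equation}\label{eq:rec}
\tilde\psi_0(z)=-i(-\Delta-z)^{-1}f,\qquad
\tilde\psi_m(z)=-(-\Delta-z)^{-1}\,\widetilde{V\psi_{m-1}}(z).
\end{equation}
The resolvent has the kernel $e^{i\sqrt z\,|x_0-x_1|}/(4\pi|x_0-x_1|)$. By \eqref{eq:V} and Fubini's theorem,
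\begin{equation}\label{eq:shift}
\widetilde{V\psi_{m-1}}(z,x_1)=\int_\R\tilde\psi_{m-1}(z+\tau_1,x_1)\,\mu_{x_1}(d\tau_1)
\end{equation}
for a.e.\ $x_1$. We claim that, for a.e.\ $x_0$ and all $z\in\C_+$,
\begin{equation}\label{eq:laplace}
\tilde\psi_m(z,x_0)=-i(-1)^m\int e^{iF(z)}\,d\nu_{m,x_0}.
\end{equation}
Both sides are continuous in $z$, so it suffices to check this for each fixed $z$ and a.e.\ $x_0$. For $m=0$ it is the first formula in \eqref{eq:rec}. For $m\ge1$, insert the formula for $\tilde\psi_{m-1}(z+\tau_1,x_1)$ into \eqref{eq:shift} and then apply \eqref{eq:rec}. The first step adds $\tau_1$ under each of the existing square roots, and the second supplies the factor $-e^{ir_0\sqrt z}/(4\pi r_0)$. This proves \eqref{eq:laplace} by induction.

Finally, Fourier inversion gives $\chi(t)=\frac1{2\pi}\int_{\im z=1}e^{izt}\hat\chi(z)\,dz$. The left-hand side of \eqref{eq:rep} therefore equals $\frac1{2\pi}\int_{\im z=1}\tilde\psi_m(z,x_0)\hat\chi(z)\,dz$. Now substitute \eqref{eq:laplace} and interchange the integrals. This is permitted because $|e^{iF}|\le1$, $\hat\chi$ is integrable on the line, and $\nu_{m,x_0}$ is finite.
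\end{proof}

\section{The estimate for the oscillatory integral}\label{sec:osc}

The decay in time comes from the following lemma, which is uniform in the shifts $\si_j$.

\begin{lemma}\label{lem:osc}
For any $m\ge0$, $r_0,\dots,r_m>0$, and $\si_0,\dots,\si_m\in\R$, the distribution $K$ is a continuous function on $(0,\infty)$, and
\begin{equation}\label{eq:osc}
|K(t)|\le C(m+2)\,R\,t^{-\frac32}\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\noindent We use van der Corput's lemma in the form below; see~\cite[Chapter~VIII, \S1.2]{St}. The statement for an open interval follows by exhausting it with compact ones.

\begin{lemma}[van der Corput]\label{lem:vdc}
Let $\Phi$ and $a$ be smooth real functions on a bounded open interval $I$, with $a$ monotone and $0\le a\le1$. Let $\delta>0$.
\begin{enumerate}
\item If $\Phi'$ is monotone and $|\Phi'|\ge\delta$ on $I$, then $\bigl|\int_Ie^{i\Phi}a\,d\la\bigr|\le C\delta^{-1}$.
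\item If $|\Phi''|\ge\delta$ on $I$, then $\bigl|\int_Ie^{i\Phi}a\,d\la\bigr|\le C\delta^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
{\em The case $R\le\sqrt t$.} Let $\eta>0$, and let $\|\cdot\|_p$ denote the $L^p$ norm on the line $\im z=\eta$. Applying the triangle inequality to the sum \eqref{eq:F}, and translating and rescaling each term, we get
\[
\|F^{(k)}\|_p\le CR\,\eta^{\frac12-k+\frac1p}\qquad\text{for }(k,p)=(1,3),\ (1,\infty),\ (2,1),\ (3,1).
\]
Since $(e^{iF})'''=\bigl(iF'''-3F'F''-i(F')^3\bigr)e^{iF}$ and $|e^{iF}|\le1$, it follows that
\[
\|(e^{iF})'''\|_1\le\|F'''\|_1+3\|F'\|_\infty\|F''\|_1+\|F'\|_3^3
\le C\bigl(R\eta^{-\frac32}+R^2\eta^{-1}+R^3\eta^{-\frac12}\bigr).
\]
Replace $\chi$ by $t^3\chi$ in \eqref{eq:K} and integrate by parts three times. This gives
\[
t^3K(t)=\frac{i}{2\pi}\int_{\im z=\eta}(e^{iF})'''(z)\,e^{-itz}\,dz ,
\]
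with an absolutely convergent integral. In particular, $K$ is continuous on all of $(0,\infty)$, and the identity holds at each $t>0$ for every $\eta>0$. The choice $\eta=1/t$ yields
\[
|K(t)|\le CR\,t^{-\frac32}\Bigl(1+\frac R{\sqrt t}+\frac{R^2}t\Bigr),
\]
which proves \eqref{eq:osc} when $R\le\sqrt t$.

\smallskip\noindent
{\em The case $R>\sqrt t$.} By \eqref{eq:K} with $\eta=0$, the functions
\[
K_L(t)=\frac1{2\pi}\int_{-L}^Le^{iF(\la)-it\la}\,d\la
\]
converge to $K$ as distributions when $L\to\infty$. The points $-\si_j$ cut $(-L,L)$ into at most $m+2$ open intervals. On any one of them, say $I$, the set $J=\{j:\la+\si_j>0\}$ is constant, and $e^{iF}=ae^{i\phi}$ with
\[
\phi(\la)=\sum_{j\in J}r_j(\la+\si_j)^{\frac12},\qquad
a(\la)=\exp\Bigl(-\sum_{j\notin J}r_j|\la+\si_j|^{\frac12}\Bigr).
\]
The amplitude $a$ is nondecreasing with $0\le a\le1$, and $\phi'$ is nonincreasing. By H\"older's inequality,
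\begin{equation}\label{eq:holder}
(2\phi')^3=\Bigl(\sum_{j\in J}r_j(\la+\si_j)^{-\frac12}\Bigr)^3
\le R^2\sum_{j\in J}r_j(\la+\si_j)^{-\frac32}=4R^2|\phi''| .
\end{equation}
Fix $t>0$, put $\Phi=\phi-t\la$, and split $I$ into the two possibly empty intervals on which $\phi'\le t/2$ and $\phi'>t/2$. On the first, $\Phi'$ is monotone and $|\Phi'|\ge t/2$. On the second, $|\Phi''|\ge t^3/(4R^2)$ by \eqref{eq:holder}. Applying the two parts of Lemma~\ref{lem:vdc} and summing over the intervals $I$, we obtain
\[
|K_L(t)|\le C(m+2)\bigl(t^{-1}+R\,t^{-\frac32}\bigr)\qquad\text{for all }t,L>0.
\]
The continuous function $K$ inherits this bound. If $R>\sqrt t$, then $t^{-1}<Rt^{-3/2}$, and \eqref{eq:osc} follows.
\end{proof}

\section{Summing the series}\label{sec:sum}

The factor $R$ in \eqref{eq:osc} cancels one of the denominators in \eqref{eq:nu}. The resulting bound is essentially Lemma~2.5 of~\cite{RS}.

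\begin{lemma}\label{lem:chain}
For all $m\ge0$ and $x_0\in\R^3$,
\[
\int R\,d|\nu_{m,x_0}|\le\frac{m+1}{4\pi}\,\kappa^m\,\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Consider the summand $r_\ell$ of $R$, where $0\le\ell\le m$. After integration in the $\tau_j$, its contribution is at most
\[
\frac1{4\pi}\int |f(x_{m+1})|\;\prod_{j=1}^{\ell}\frac{v(x_j)}{4\pi|x_{j-1}-x_j|}\;
\prod_{j=\ell+1}^{m}\frac{v(x_j)}{4\pi|x_j-x_{j+1}|}\;dx_1\cdots dx_{m+1}.
\]
Integrate in the order $x_\ell,x_{\ell-1},\dots,x_1$, and then $x_{\ell+1},\dots,x_m$. By \eqref{eq:kappa}, each of these $m$ integrations contributes a factor of at most $\kappa$. The integration in $x_{m+1}$ gives $\|f\|_1$. Now sum over $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All assertions except \eqref{eq:disp} are contained in Lemma~\ref{lem:exist}, and we have reduced \eqref{eq:disp} to the setting of Proposition~\ref{prop:rep}. That proposition and Lemmas~\ref{lem:osc} and~\ref{lem:chain} show that, for a.e.\ $x_0$ and all $\chi\in C_0^\infty(0,\infty)$,
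\[
\Bigl|\int_0^\infty\psi_m(t,x_0)\chi(t)\,dt\Bigr|
\le C(m+1)(m+2)\,\kappa^m\,\|f\|_1\int_0^\infty t^{-\frac32}|\chi(t)|\,dt .
\]
Hence
\[
\|\psi_m(t)\|_\infty\le C(m+1)(m+2)\,\kappa^m\,t^{-\frac32}\,\|f\|_1
\]
for a.e.\ $t>0$. Since $\psi_m$ is continuous with values in $L^2$, this holds for every $t>0$. The series \eqref{eq:series} converges in $L^2$ for each $t$, and
\[
\sum_{m=0}^\infty(m+1)(m+2)\,\kappa^m=\frac2{(1-\kappa)^3}.
\]
This proves \eqref{eq:disp}.
\end{proof}

\begin{remark}
The $L^{3/2}$ condition and the Keel--Tao estimate enter only through Lemma~\ref{lem:exist}. If $|V|\le M$, then $\|\psi_m(t)\|_2\le (Mt)^m\|f\|_2/m!$, so that \eqref{eq:series} converges in $L^2$ without them and the Laplace transforms in Proposition~\ref{prop:rep} exist. For bounded potentials, \eqref{eq:disp} therefore holds under the single condition $\kappa<1$.
\end{remark}

\end{document}
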